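\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Responses and transformations\\ of planar superport networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
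\maketitle

\begin{abstract}
We settle the inverse problem for superport networks in a disc, posed by Pylyavskyy, Shirokovskikh, and Skopenkov. The answer has a sharp threshold. If each superport has at most three vertices, as in multiport networks, then we describe all possible responses explicitly, and one new transformation together with the classical ones connects any two networks with the same response. If four vertices are allowed, then the problem is universal: the possible impedance matrices have every compact semialgebraic set as an affine section, and recognizing responses is complete for the existential theory of the reals. We also show that no finite list of transformations connects all superport networks with the same response.
\end{abstract}

\section{Introduction}

Electrical networks drawn in a disc come with a complete theory. Curtis, Ingerman, and Morrow \cite{CIM} and Colin de Verdi\`ere, Gitler, and Vertigan \cite{CGV} described their responses by the signs of certain minors, and showed that five local transformations connect any two networks with the same response. See Theorem~\ref{th-classical} below and the book \cite{CM}.

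A real device is usually accessed through \emph{ports}, that is, pairs of terminals such that the current entering one terminal leaves through the other. We see the voltage across each port but not between different ports, so a part of the response is hidden. The question of which matrices can be observed in this way goes back to the 1950s \cite{Ced,SW}. Pylyavskyy, Shirokovskikh, and Skopenkov \cite{PSS} allowed groups of terminals of any size, called \emph{superports}, and extended the matrix-tree theorem to this setting. Their problem on all minors of the response has since been solved by Newton \cite{New}; see also \cite{PSS2}.

Two further problems from \cite{PSS} ask for analogs of the theorems on the disc. The first is to characterize the responses of planar superport networks \cite[Problem~8.2(2)]{PSS}. The second is to find transformations connecting any two superport networks with the same response \cite[Problem~8.3]{PSS}. The closest earlier result is due to Shirokovskikh \cite{Shi}, who reduced every planar network with \emph{two} ports to one with at most five edges by means of her Box-H transformation.

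We show that the inverse problem changes its nature between superports of sizes three and four. For sizes at most three, in particular for any number of ports, the responses are described by explicit conditions that are easy to check (Theorem~\ref{th-small}). In this case one new transformation, added to the classical five, is sufficient (Theorem~\ref{th-moves}). Our main result is that size four already gives universality (Theorem~\ref{th-main}). Every compact semialgebraic set occurs as an affine section of the set of impedance matrices. Recognizing responses is as hard as solving arbitrary real polynomial systems, and recognizing those built from unit resistors is at least as hard as Hilbert's tenth problem over $\Q$. For the transformation problem in general, we prove that a sufficient set must contain transformations involving arbitrarily many superports at once (Theorem~\ref{th-nonlocal}). Hence no finite list exists.

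Our starting point is planar duality. It turns the inverse problem into the completion of an ordinary response matrix with some rows and columns erased, and for small superports this quickly reduces the problem to the classical theorems. The Doob transform (see, e.g., \cite{ACE,Rey}) makes the dependence on the erased vertices linear. The main obstacle to universality is that wires cannot cross, while all the hidden data sit on the boundary circle. We overcome it by storing variables redundantly, as in a Reed--Solomon code: any $r$ outputs of a grid determine all $r$ variables, so each equation can be checked on its own stretch of the circle. Universality theorems of this kind originate with Mn\"ev \cite{Mn}. The use of $xy=1$ as the only nonlinear equation is taken from Abrahamsen, Adamaszek, and Miltzow \cite{AAM}.

Section~\ref{sec-prelim} collects the classical results we need. Section~\ref{sec-quick} gives the answer in the simplest case. Section~\ref{sec-dual} contains the general definitions and the passage to dual networks. Small superports are treated in Section~\ref{sec-small} and transformations in Section~\ref{sec-moves}. The main theorem is proved in Section~\ref{sec-main}, which can be read right after Section~\ref{sec-dual}. Section~\ref{sec-open} lists open problems.

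\section{Preliminaries: planar electrical networks}\label{sec-prelim}

\begin{definition}
An \emph{electrical network} is a finite graph with a positive \emph{conductance} $c_{xy}$ on each edge $xy$ and a set of numbered \emph{boundary} vertices meeting each connected component. The other vertices are \emph{interior}. Loops and multiple edges are allowed. The network is \emph{planar} if it is drawn in a disc without crossings, with the boundary vertices on the circle in the order of their numbers and everything else inside.

For a function $u$ on the vertices, put $\Delta u(x)=\sum_{xy}c_{xy}(u(x)-u(y))$, summing over the edges at $x$. We call $u$ \emph{harmonic} if $\Delta u=0$ at all interior vertices. Its values on the boundary (\emph{voltages}) then determine the values of $\Delta u$ on the boundary (\emph{incoming currents}). The matrix $\Lambda$ of this map is the \emph{response} of the network. For $i\ne j$, we call $K_{ij}:=-\Lambda_{ij}$ the \emph{coupling} of $i$ and $j$.
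\end{definition}

The matrix $\Lambda$ is symmetric and has zero row sums. The number $f^T\Lambda f$ is the minimum of $\sum_{xy}c_{xy}(u(x)-u(y))^2$ over all $u$ with boundary values $f$. Let $H(\cdot,j)$ be the harmonic function equal to $1$ at the boundary vertex $j$ and to $0$ at the other ones. Then $K_{ij}=\sum_{iv}c_{iv}H(v,j)$. Thus $K_{ij}\ge0$, and $K_{ij}>0$ exactly when $i$ and $j$ are joined by a path having no other boundary vertices.

Consider a matrix $\Lambda$ indexed by points on a circle. If $p_1,\dots,p_k,q_k,\dots,q_1$ are distinct points in cyclic order (in either direction), then $\det(-\Lambda_{p_aq_b})_{a,b=1}^k$ is called a \emph{circular minor}. It involves no diagonal entries. The \emph{elementary transformations} are the removal of a loop, the removal of an interior vertex of degree one, the series and parallel reductions, the star-triangle transformation, and their inverses.

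\begin{theorem}[\cite{CIM,CGV}; see also \cite{CM}]\label{th-classical}\leavevmode
\begin{enumerate}
\item[(1)] A symmetric $n\times n$ matrix with zero row sums is the response of a planar network if and only if all its circular minors are nonnegative. The network can be chosen with at most $n(n-1)/2$ edges, and with rational conductances if the matrix is rational.
\item[(2)] A circular minor of the response of a planar network is positive if and only if there are disjoint paths from $p_a$ to $q_a$, $a=1,\dots,k$, having no other boundary vertices.
\item[(3)] Two connected planar networks have the same response if and only if they are related by elementary transformations.
\end{enumerate}
\end{theorem}

In particular, for boundary vertices $i,j,k,l$ in cyclic order we have the \emph{crossing inequalities}
\begin{equation}\label{eq-cross}
K_{ik}K_{jl}\le K_{ij}K_{kl},\qquad K_{ik}K_{jl}\le K_{il}K_{jk}.
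\end{equation}

Let $N$ be a connected planar network with $m\ge2$ boundary vertices. Its \emph{dual} $N^*$ has a vertex in each face of $N$ and an edge of conductance $1/c$ across each edge of conductance $c$. The face adjacent to the arc from $k$ to $k+1$ gives the boundary vertex $k$ of $N^*$; the indices are taken modulo $m$. These $m$ faces are distinct because $N$ is connected. The network $N^*$ is connected and planar, and its dual is $N$ up to a shift of the numbers. The next lemma is well known; cf.~\cite{GK,KW}.

\begin{lemma}\label{l-dual}
Let $U$ be a harmonic function on $N$ with incoming currents $I_k$, and let $J_k=I_1+\dots+I_k$. Then the response $\Lambda^*$ of $N^*$ satisfies $(\Lambda^*J)_k=U_k-U_{k+1}$.
\end{lemma}

\begin{proof}
Since the current is conserved at interior vertices, there is a function $\psi$ on the faces whose jump across each edge is the current through the edge, and which equals $J_k$ on the $k$-th boundary face. The value of $\Delta\psi$ at a face is the sum of the voltage drops along its edges. This is $0$ for an interior face and $U_k-U_{k+1}$ for the $k$-th boundary face.
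\end{proof}

\section{Quick start: planar multiport networks}\label{sec-quick}

A \emph{planar $p$-port network} is a connected planar network with $2p$ boundary vertices, grouped into the ports $(1,2),\dots,(2p-1,2p)$. We prescribe the differences $U_{2s-1}-U_{2s}$ and require that $I_{2s-1}+I_{2s}=0$. The $p\times p$ matrix $L$ taking these differences to the currents $I_{2s-1}$ is the \emph{response} of the $p$-port network.

\begin{theorem}\label{th-quick}
Let $L$ be an invertible symmetric $p\times p$ matrix such that $Z=L^{-1}$ has positive row sums. Then $L$ is the response of a planar $p$-port network if and only if all circular minors of $Z$ are nonnegative.
\end{theorem}

This is a particular case of Theorem~\ref{th-small}, which also shows that the row sums cannot be negative and deals with the vanishing ones. The network is constructed as follows. Let $d_1,\dots,d_p$ be the row sums. By Theorem~\ref{th-classical}, the matrix $Z-\diag(d)$ is the response of a planar network with $p$ boundary vertices. Insert a new boundary vertex between every two consecutive ones, join the $s$-th old vertex to its two new neighbors by edges of conductance $d_s/2$, and pass to the dual.

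\begin{example}
For $p\le3$, the condition says that the off-diagonal entries of $Z$ are nonpositive. For $p=4$, we need in addition $Z_{13}Z_{24}\le\min\{Z_{12}Z_{34},\,Z_{14}Z_{23}\}$.
\end{example}

\section{Planar superport networks and their duals}\label{sec-dual}

\begin{definition}[\cite{PSS}]
A \emph{superport network} is a connected electrical network whose boundary vertices $1,\dots,m$ are split into $p$ groups of consecutive numbers, called \emph{superports}. The last vertex of a superport is its \emph{root}. Let $R$ be the set of roots and $V=\{1,\dots,m\}\setminus R$. A \emph{state} is a harmonic function $U$ whose incoming currents $I_k$ sum to zero in each superport. For any prescribed differences $U_k-U_{\mathrm{root}(k)}$, $k\in V$, there is a state, unique up to an additive constant \cite[Section~4]{PSS}. The \emph{response} $L$ of the superport network takes these differences to $(I_k)_{k\in V}$.

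A superport network is \emph{planar} if the underlying electrical network is planar. Each superport then occupies an arc of the circle. For planar networks we assume that $V\ne\emptyset$.
\end{definition}

\begin{definition}
For $k,l\in V$, put $T_{lk}=1$ if $k\le l$ lie in one superport, and $T_{lk}=0$ otherwise. The \emph{impedance matrix} is $Z:=(TLT^T)^{-1}$. Its row sums are denoted by $d_i$, $i\in V$.
\end{definition}

Since $T$ is unitriangular, $L$ and $Z$ determine each other. For multiport networks, $Z=L^{-1}$.

In the dual network, we call the boundary vertices from $V$ \emph{nodes} and those from $R$ \emph{grounds}. A superport of size $s$ corresponds to a run of $s-1$ nodes between consecutive grounds. A \emph{completion} of a symmetric $V\times V$ matrix $Z$ is a connected planar network with boundary $V\cup R$ whose response has $Z$ as its $V\times V$ submatrix. In a completion, the couplings between nodes are given by $Z$. The couplings with grounds are not given, but they satisfy
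\begin{equation}\label{eq-sum}
\sum_{g\in R}K_{gi}=d_i\qquad\text{for each node }i.
\end{equation}

\begin{lemma}\label{l-completion}
A planar superport network $N$ has impedance matrix $Z$ if and only if $N^*$ is a completion of $Z$. Hence a matrix is an impedance matrix of a planar superport network if and only if it has a completion.
\end{lemma}

\begin{proof}
Take arbitrary numbers $J_k$, $k\in V$, and put $J_g=0$ for $g\in R$. The currents $I_k=J_k-J_{k-1}$ sum to zero in each superport, so they are the incoming currents of a state $U$. Put $E_k=U_k-U_{k+1}$ and restrict all vectors to $V$. Then $J=TI$ and $I=LT^TE$. By Lemma~\ref{l-dual}, $E=Z'J$, where $Z'$ is the $V\times V$ submatrix of the response of $N^*$. Thus $TLT^TZ'$ is the identity matrix.
\end{proof}

The next two lemmas are a version of the Doob transform.

\begin{definition}
Let $D$ be a completion of $Z$. Let $h$ be the harmonic function on $D$ equal to $1$ at the nodes and $0$ at the grounds. Delete all vertices where $h=0$, and multiply the conductance of each remaining edge $xy$ by $h(x)h(y)$. The resulting planar network with boundary $V$ is the \emph{core} of $D$. (Each of its components meets $V$ by the maximum principle.)
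\end{definition}

\begin{lemma}\label{l-core}
The core has response $Z-\diag(d)$.
\end{lemma}

\begin{proof}
Take a function $\phi$ on the core, and extend $u=h\phi$ to $D$ by zero. Expanding the squares gives
$$
\sum_{xy}c_{xy}(u(x)-u(y))^2=\sum_{xy}c_{xy}h(x)h(y)(\phi(x)-\phi(y))^2+\sum_x\phi(x)^2h(x)\Delta h(x).
$$
The last sum equals $\sum_{i\in V}d_i\phi(i)^2$. By the maximum principle, a harmonic function on $D$ vanishing on $R$ vanishes wherever $h$ does, so it has the form $h\phi$. It remains to minimize both sides over $\phi$ with given values on $V$.
\end{proof}

\begin{lemma}\label{l-masses}
Let $\Gamma$ be a planar network with boundary $V$ and response $\Lambda$. Add the grounds and some edges from the grounds to vertices of $\Gamma$ so that the result is connected and planar. Assign a positive \emph{mass} $\mu_{gv}$ to each new edge $gv$, and put
\begin{equation}\label{eq-distribute}
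d_i=\sum_{gv}\mu_{gv}H(v,i),
\end{equation}
where $H$ refers to $\Gamma$. Then the resulting graph, with suitable conductances, is a completion of $\Lambda+\diag(d)$. These conductances are rational if the masses and the conductances of $\Gamma$ are.
\end{lemma}

\begin{proof}
Let $\mu_v=\sum_g\mu_{gv}$, and let $\Delta$ refer to $\Gamma$. Take the function $\phi$ with $\phi=1$ on $V$ and $\Delta\phi(v)=\mu_v$ at interior vertices. By the maximum principle, $\phi\ge1$. Give an edge $xy$ of $\Gamma$ the conductance $c_{xy}\phi(x)\phi(y)$, and a new edge $gv$ the conductance $\mu_{gv}\phi(v)$. Put $h=1/\phi$ on $\Gamma$ and $h=0$ on $R$. In the new network, the Laplacian of $h$ at a vertex $x$ of $\Gamma$ equals $\mu_x-\Delta\phi(x)$. Hence $h$ is harmonic, the core is $\Gamma$, and the $i$-th row sum of the $V\times V$ submatrix of the response is $\mu_i-\Delta\phi(i)$. This number equals \eqref{eq-distribute} because
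$$\sum_xH(x,i)\,\Delta\phi(x)=\sum_x(\phi(x)-1)\,\Delta H(x,i)=0.$$
Now apply Lemma~\ref{l-core}.
\end{proof}

Informally, a mass placed at $v$ is distributed among the nodes in the proportions $H(v,i)$, and node $i$ must receive $d_i$ in total.

\section{Responses for small superports}\label{sec-small}

Let $Z$ be a symmetric $V\times V$ matrix. Place the nodes and the grounds on a circle. A chord between distinct nodes $i,j$ is \emph{solid} if $Z_{ij}\ne0$. A chord is \emph{free} if it crosses no solid chord and joins a ground either to a ground or to a node $i$ with $d_i>0$. Chords with a common endpoint do not cross.

\begin{theorem}[Inverse problem for small superports]\label{th-small}
Let all superports have size at most $3$. A symmetric matrix $Z$ is the impedance matrix of a planar superport network if and only if
\begin{enumerate}
\item[(1)] all circular minors of $Z$ are nonnegative;
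\item[(2)] all row sums of $Z$ are nonnegative;
\item[(3)] the solid and free chords form a connected graph on $V\cup R$.
\end{enumerate}
If $Z$ is rational, then the network can be chosen with rational conductances.
\end{theorem}

Condition (3) only serves to keep the boundary vertices of the network distinct. In Theorem~\ref{th-quick} it holds automatically, since all chords between neighboring points are free.

\begin{remark}
The conditions can be checked with polynomially many arithmetic operations. Indeed, (1) says that $O(m^2)$ submatrices of $-Z$ are totally nonnegative: their rows form an arc of $V$, and their columns form the complementary arc, read backwards. Total nonnegativity can be tested with polynomially many operations; see, e.g., \cite{GLL}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-small}]
By Lemma~\ref{l-completion}, we must find out when $Z$ has a completion.

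\emph{Necessity.} Take a completion. Conditions (1) and (2) follow from Theorem~\ref{th-classical}(1) and \eqref{eq-sum}. Since the completion is connected, for (3) it suffices to join $g$ and $k$ by solid and free chords whenever $g\in R$ and $K_{gk}>0$.

First let $k$ be a node, so that $d_k>0$. Use induction on the clockwise distance from $g$ to $k$. If the chord $gk$ is not free, then it crosses a solid chord $il$, where $i$ lies on the clockwise arc from $g$ to $k$. By \eqref{eq-cross} we get $K_{gi}>0$ and $K_{ik}>0$. So $ik$ is solid, and the inductive hypothesis applies to $i$. Now let $k$ be a ground. If $gk$ is not free, then \eqref{eq-cross} again gives a node $i$ with $K_{gi},K_{ki}>0$, and the previous case applies.

\emph{Sufficiency.} Fix a maximal family $F$ of pairwise non-crossing free chords.

Let us show that the endpoints of any free chord $gk$, $g\in R$, are joined by a path in $F$. Use induction on the number of chords of $F$ that cross $gk$. If there are none, then $gk\in F$ by maximality. Otherwise take such a chord $g'k'$, $g'\in R$. Any chord crossing a side of the quadrilateral $gg'kk'$ crosses one of its diagonals. Hence the sides $gg'$ and $g'k$ are free, and each of them is crossed by fewer chords of $F$ than $gk$ is. This completes the induction. By (3), the solid chords together with $F$ form a connected graph.

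Since the superports have size at most $3$, every node has a ground as a neighbor on the circle. Therefore each node $i$ with $d_i>0$ is an endpoint of a chord of $F$. Turn $F$ into a set of edges: split $d_i$ equally among the conductances of the chords at $i$, and give conductance $1$ to the chords between grounds.

By (1) and Theorem~\ref{th-classical}(1), there is a planar network $\Gamma$ with boundary $V$ and response $Z-\diag(d)$. For \emph{any} such $\Gamma$, the network $\Gamma\cup F$ is connected, and the $V\times V$ submatrix of its response is $Z$. It remains to draw it in the disc. By a \emph{branch} of $\Gamma$ we mean either an edge with no interior endpoints, or a component of $\Gamma\setminus V$ together with the edges attaching it. Any two nodes of a branch are joined by a solid chord, so no chord of $F$ separates them. Hence all nodes of a branch lie on the boundary of one of the regions into which $F$ cuts the disc. Assign the branch to such a region. The branches assigned to one region form a subnetwork of $\Gamma$, so they can be drawn in that region without crossings. Thus $\Gamma\cup F$ is a completion. If $Z$ is rational, then $\Gamma$ can be chosen rational as well.
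\end{proof}

\section{Network transformations}\label{sec-moves}

Let $N$ be a planar superport network with superports of size at most $3$ and impedance matrix $Z$. Let $\Gamma$ be the core of $N^*$, and let $F$ be the set of edges from the above proof, chosen once and for all for this $Z$. By Lemma~\ref{l-core}, the network $\Gamma\cup F$ is a completion of $Z$. Let $N^h$ be the network whose dual is $\Gamma\cup F$. We call the passage from $N$ to $N^h$ the \emph{$h$-transformation}. It preserves the response.

\begin{example}\label{ex-h}
Let $N$ be a $p$-port network, $p\ge2$, such that $Z$ has no zero entries and all $d_i>0$. Then $F$ consists of the $2p$ chords between neighboring points. Send a unit current through every port, and let $h$ be the function on the faces from the proof of Lemma~\ref{l-dual}. To get $N^h$, contract the edges around the faces with $h=0$, divide each remaining conductance by the product of the values of $h$ on the two sides of the edge, and attach the $i$-th port by two leads of resistance $d_i/2$.
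\end{example}

\begin{theorem}\label{th-moves}
Two planar superport networks with the same superports of size at most $3$ have the same response if and only if they are related by elementary transformations, $h$-transformations, and their inverses.
\end{theorem}

\begin{proof}
All these transformations preserve the response. Conversely, let $N_1$ and $N_2$ have the same response. By Lemma~\ref{l-core}, the cores of their duals have the same response, and hence so do the duals of $N_1^h$ and $N_2^h$. By Lemma~\ref{l-dual}, $N_1^h$ and $N_2^h$ have the same response as ordinary electrical networks. Apply Theorem~\ref{th-classical}(3).
\end{proof}

The $h$-transformation changes the whole network. To see that something of this sort is unavoidable, we make precise what it means to replace a part of a superport network by an equivalent part. Planarity is not assumed here.

\begin{definition}
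Let a superport network $N$ be the union of edge-disjoint subgraphs $N_0$ and $N_1$, where $N_1$ contains all boundary vertices of $N$. Let the vertices of $N_1$ be painted in $r$ colors so that each edge of $N_1$ and each superport of $N$ is monochromatic. Suppose that $N_0$ is a superport network with superports $B_1,\dots,B_r$, where $B_k$ is the set of common vertices of $N_0$ and $N_1$ of color $k$. Replacing $N_0$ by any superport network with the same superports and the same response is called a \emph{transformation of order $r$}.
\end{definition}

The size of $N_0$ is not restricted. Elementary transformations have order $1$, and the Box-H transformation has order $2$. Replacing a whole network with $p$ superports by an equivalent one has order $p$, so part (1) of the next theorem is sharp.

\begin{theorem}\label{th-nonlocal}\leavevmode
\begin{enumerate}
\item[(1)] For each $p\ge5$, there are two superport networks with the same $p$ superports and the same response that are not related by any sequence of transformations of orders less than $p$.
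\item[(2)] For each $p\ge4$, there are two planar $p$-port networks with the same response that are not related, within planar networks, by any sequence of transformations of orders less than $p/2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l-colors}
A transformation of order $r$ preserves the response. For any prescribed voltage differences, it also preserves the voltage difference between any two vertices of the same color.
\end{lemma}

\begin{proof}
Take a state $U$ of $N$. The sum of $\Delta U$ over all vertices of color $k$ is zero, and the currents through the edges of $N_1$ cancel in this sum. So the total current entering $N_0$ through $B_k$ is zero, and $U$ restricts to a state of $N_0$. The replacement of $N_0$ has a state with the same incoming currents, which differs from $U$ on each $B_k$ by a constant $\tau_k$. Adding $\tau_k$ to $U$ at all vertices of color $k$, we extend it to a state of the new network with the same incoming currents.
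\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nonlocal}(1)]
Let $s$ range over the residues modulo $p-1$. Take one superport $A$, a disjoint union of two-element sets $P_s$, and $p-1$ ports $(a_s,b_s)$. Join $a_s$ to both vertices of $P_s$ by edges of conductance $3$, and $b_s$ to both vertices of $P_{s+1}$ by edges of conductance $3/2$. To make the graph connected, join a vertex of each $P_s$ to a vertex of $P_{s+1}$ by a unit edge. This is the first network. The second one is obtained by exchanging $3$ and $3/2$.

Let \emph{state $s$} be the state with $U(a_s)-U(b_s)=1$, all other prescribed differences zero, and $U=0$ on $A$. Put $u_s=U(a_s)$ in this state. We have $u_s=1/3$ in the first network and $u_s=2/3$ in the second one. In both networks:
\begin{itemize}
\item[(a)] In state $s$, the incoming current is $2$ at $a_s$, $-2$ at $b_s$, $-1$ at each vertex of $P_s$, $1$ at each vertex of $P_{s+1}$, and zero elsewhere.
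\item[(b)] Glue $a_s$ to $b_s$ for each $s$, and regard the result as an ordinary network with boundary $A$. Then the two vertices of each $P_s$ have coupling $5/4$, and $P_s$ is not coupled to $P_t$ unless $t\in\{s-1,s,s+1\}$.
\end{itemize}
The remaining couplings in (b) are also the same in the two networks. The couplings in (b) describe the states with zero voltage across all ports, so together with (a) they are equivalent to the response. Hence the two responses coincide.

Now consider \emph{any} network with these superports and this response. Replace it by the network on its boundary vertices with conductances $K_{ij}$; this changes no boundary voltages or currents. In the glued network with $A$ removed, let $W$ be the component of port $s$. In state $s$ the voltage vanishes outside $W$, so by (a) every vertex of $P_s\cup P_{s+1}$ is adjacent to $W$. If $W$ contained another port, then at least three of the sets $P_t$ would be pairwise coupled. This contradicts (b), since $p-1\ge4$. Thus no edge joins different ports, and in state $s$ all the other ports have zero voltage.

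Write $a,b,u$ for $a_s,b_s,u_s$, and put $\alpha=\sum_{i\in A}K_{ai}$ and $\beta=\sum_{i\in A}K_{bi}$. The port condition reads $\alpha u=\beta(1-u)$, so $0\le u\le1$. The incoming current at $i\in A$ is $K_{bi}(1-u)-K_{ai}u$, and the one at $a$ is $\alpha u+K_{ab}$. By (a) we get $0<u<1$ and
$$
K_{ai}\ge\frac1u\ \ (i\in P_s),\qquad K_{bi}\ge\frac1{1-u}\ \ (i\in P_{s+1}),\qquad \alpha+\beta=\frac{\alpha}{1-u}\le\frac{2}{u(1-u)}.
$$
The glued port $s$ contributes $(K_{ai}+K_{bi})(K_{aj}+K_{bj})/(\alpha+\beta)$ to the coupling of $i,j\in A$. With $\rho_s:=(1-u_s)/u_s$, this is at least $\rho_s/2$ within $P_s$ and at least $1/(2\rho_s)$ within $P_{s+1}$. So (b) gives
$$\rho_s+1/\rho_{s-1}\le5/2\qquad\text{for all }s.$$
For the largest $\rho_s$ this implies $\rho_s+1/\rho_s\le5/2$, so all $\rho_s\le2$. If $\rho_s=2$, then the inequality gives $\rho_{s-1}=2$. Therefore, if one of the numbers $u_s$ equals $1/3$, then all of them do.

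In a transformation of order less than $p$, some port $s$ has the same color as another superport. That superport has zero voltage in state $s$, so $u_s$ is preserved by Lemma~\ref{l-colors}. Hence the property ``all $u_s=1/3$'' is preserved, and the second network cannot be reached from the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nonlocal}(2)]
Let $N$ be the cycle $1,2,\dots,2p$ with unit conductances. Its dual is a star, so all couplings in $N^*$ are positive. Consider any planar $p$-port network with the same response. Call a ground $g$ of its dual \emph{short} if $K_{gj}=0$ for all nodes $j$ not adjacent to $g$ on the circle. No ground is short for $N$, and all of them are short for $N^h$ by Example~\ref{ex-h}.

A ground $g$ that is not short is coupled to every node. Indeed, let $K_{gj}>0$ for a non-adjacent node $j$. For any other node $i$, there is a node $l$ on the opposite side of the chord $gj$, and \eqref{eq-cross} gives $K_{gi}K_{jl}\ge K_{gj}K_{il}>0$.

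Suppose that all grounds are short, and apply a transformation of order less than $p/2$ with a planar result. Some three ports have the same color, and two of them are not consecutive. Let $G$ be the set of grounds on one of the two arcs between these two ports. By Lemma~\ref{l-dual}, we have $U_g-U_{g+1}=-\sum_{j\in V}K_{gj}J_j$ in each state, and the vector $J$ is arbitrary. So by Lemma~\ref{l-colors}, the sum $\sum_{g\in G}K_{gj}$ is preserved for every node $j$. Take a node $j$ strictly inside the other arc. The sum is zero before the transformation, hence also after it. Thus all grounds in $G$ remain short, and the same holds for the other arc. So $N$ cannot be reached from $N^h$.
\end{proof}

\section{Universality for superports of size four}\label{sec-main}

We now state the main result. Recall that $\exists\R$ is the class of problems reducible in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP. In the algorithmic problems below, the sizes of the superports are part of the input.

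\begin{theorem}[Universality]\label{th-main}
Consider planar superport networks with all superports of size at most $4$.
\begin{enumerate}
\item[(1)] For each compact semialgebraic set $S\subset\R^q$, there are sizes of superports and an injective affine map $w\mapsto Z(w)$ from $\R^q$ to symmetric matrices such that $Z(w)$ is the impedance matrix of such a network if and only if $w\in S$.
\item[(2)] Deciding whether a rational matrix is the response of such a network is $\exists\R$-complete.
\item[(3)] Deciding whether an integer polynomial has a rational zero reduces to deciding whether a rational matrix is the response of such a network with unit conductances.
\item[(4)] For each real algebraic number $\theta$, there is a rational matrix that is the response of such a network, and the conductances of every planar network with these superports and this response generate a field containing $\theta$.
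\end{enumerate}
\end{theorem}

According to the recent preprint \cite{OAI}, no algorithm decides whether an integer polynomial has a rational zero. With this result, which we use nowhere else, the second problem in (3) is undecidable. For sizes at most $3$ it is decided by Theorem~\ref{th-small}, since an edge of rational conductance can be replaced by parallel paths of unit edges.

By a \emph{system} in variables $x_1,\dots,x_r$ we mean a finite set of constraints of the forms
$$
s^-\le f(x)\le s^+\qquad\text{and}\qquad x_jx_k=1,
$$
where $f$ is a linear form and $s^-\le s^+$, that includes $1/2\le x_j\le2$ for each $j$. Linear equations correspond to $s^-=s^+$. The theorem will follow from the next proposition.

\begin{proposition}\label{p-system}
For each system, one can construct superports of size at most $4$ and a symmetric matrix $Z$ that has a completion if and only if the system has a solution. Moreover:
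\begin{enumerate}
\item[(a)] If the system has rational coefficients, then $Z$ is rational and computable in polynomial time. Each completion then gives a solution in the field generated by its conductances, and each rational solution gives a completion with rational conductances.
\item[(b)] The matrix $Z$ is an injective affine function of the right sides of the linear equations.
\end{enumerate}
\end{proposition}

We specify $Z$ by the couplings between nodes and by the row sums $d_i$. It is assembled from \emph{pieces} of three types, shown in Fig.~\ref{fig-pieces}: one grid, and many stars and kites. Each piece has its own grounds, has some nodes, and prescribes couplings between its nodes. The couplings in $Z$ are the sums of those prescribed by the pieces. A node is \emph{private} if it belongs to just one piece.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.78,font=\small,
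 nd/.style={circle,fill,inner sep=1.6pt},
 gr/.style={rectangle,draw,fill=white,inner sep=2.2pt}]
\begin{scope}
\draw (1,-1)--(4,-1) (1,-2)--(4,-2);
\foreach \t in {1,2,3,4}{\draw (\t,0)--(\t,-2); \node[nd,label=above:$q_{\t}$] at (\t,0){};}
\draw (-0.2,-0.4)--(1,-1)--(-0.2,-1.5)--(1,-2)--(-0.2,-2.6);
\draw[dashed] (-0.2,-1)--(1,-1) (-0.2,-2)--(1,-2);
\node[nd,label=left:$p_0$] at (-0.2,-0.4){};
\node[nd,label=left:$p_1$] at (-0.2,-1.5){};
\node[nd,label=left:$p_2$] at (-0.2,-2.6){};
\node[gr,label=left:$g_1$] at (-0.2,-1){};
\node[gr,label=left:$g_2$] at (-0.2,-2){};
\node at (1.35,-1.25){$v_1$}; \node at (1.35,-2.3){$v_2$};
\end{scope}
\begin{scope}[xshift=5.8cm]
\foreach \t in {0,1,3,4}{\draw (\t,0)--(2,-1.6);}
\draw[dashed] (2,0)--(2,-1.6) (1,0)--(3,0);
\node[nd,label=above:$t$] at (0,0){}; \node[nd,label=above:$a$] at (1,0){};
\node[gr,label=above:$g$] at (2,0){};
\node[nd,label=above:$b$] at (3,0){}; \node[nd,label=above:$t'$] at (4,0){};
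\end{scope}
\begin{scope}[xshift=11.6cm]
\draw (0,0)--(1.5,-1.8)--(2,0) (1.5,-1.8) to[out=0,in=-95] (5,0);
\draw (2,0)--(3.4,-0.9)--(4,0) (3.4,-0.9)--(5,0);
\draw[dashed] (1,0)--(1.5,-1.8) (3,0)--(3.4,-0.9);
\node[nd,label=above:$l$] at (0,0){}; \node[gr,label=above:$g$] at (1,0){};
\node[nd,label=above:$i$] at (2,0){}; \node[gr,label=above:$g'$] at (3,0){};
\node[nd,label=above:$k$] at (4,0){}; \node[nd,label=above:$j$] at (5,0){};
\end{scope}
\end{tikzpicture}
\caption{The grid with $r=2$ and $n=4$, a star, and a kite. Dots are nodes, squares are grounds, and dashed edges carry masses.}
\label{fig-pieces}
\end{figure}

In all pieces, the two neighbors $a,b$ of a ground $g$ on the circle are nodes of the same piece, $K_{ab}>0$, and at least one of them is private. By \eqref{eq-cross}, in any completion
\begin{equation}\label{eq-support}
\text{if $v\ne a,b$ is a node and $K_{gv}>0$, then $K_{av}>0$ and $K_{bv}>0$.}
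\end{equation}
So $g$ is coupled only to nodes of its own piece. The \emph{load} of a piece on a node $v$ is the sum of $K_{gv}$ over the grounds $g$ of the piece. By \eqref{eq-sum}, the loads on $v$ add up to $d_v$.

For each piece we need two facts: a restriction on its loads in any completion, and a way to obtain the desired loads. We say that a piece \emph{produces} given loads on its non-private nodes if the following exists: a connected planar network on its nodes with the prescribed couplings, together with masses as in Lemma~\ref{l-masses}, such that \eqref{eq-distribute} gives these loads at the non-private nodes and the prescribed $d_v$ at the private ones. We omit edges of zero mass, but each ground must keep at least one edge.

\medskip
\emph{The grid.} Let $n>r$. Take the square grid with $r$ rows and $n$ columns. Join a node $q_t$ to the top vertex of column $t$. Join the leftmost vertex $v_j$ of row $j$ to the nodes $p_{j-1}$ and $p_j$. All conductances are $1$, and the grid prescribes the couplings of this network. Place a ground $g_j$ between $p_{j-1}$ and $p_j$. The nodes $p_0,\dots,p_r$ are private, with $d_{p_j}=2r+1$. Put
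$$H_j=(H(v_j,q_t))_{t=1}^n\in\Q^n,\qquad y(x)=x_1H_1+\dots+x_rH_r.$$

\begin{lemma}\label{l-grid}
Any $r$ columns of the matrix with rows $H_1,\dots,H_r$ are linearly independent. In any completion, the vector of loads of the grid on $q_1,\dots,q_n$ equals $y(x)$ for some $x\in\R^r$. For each $x\in[1/2,2]^r$, the grid produces the loads $y(x)$.
\end{lemma}

\begin{proof}
The row $\kappa_j=(K_{p_jq_t})_{t=1}^n$ equals $H_j+H_{j+1}$, where $H_0=H_{r+1}=0$. Take $t_1<\dots<t_r$. Join $p_{j-1}$ to $q_{t_j}$ by going along row $j$ and then up column $t_j$. These paths are disjoint. By Theorem~\ref{th-classical}(2), the minor of $\kappa_0,\dots,\kappa_{r-1}$ in these columns is positive. It equals the corresponding minor of $H_1,\dots,H_r$, which proves the first assertion.

We have $\sum_{j=0}^r(-1)^j\kappa_j=0$, so any $r$ of the rows $\kappa_j$ form a basis of the span of $H_1,\dots,H_r$. In a completion, put $e=(K_{g_jq_t})_{t=1}^n$. In any $r+1$ columns, the determinants of the rows
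$$
(\kappa_0,\dots,\kappa_{j-2},\kappa_{j-1},e,\kappa_{j+1},\dots,\kappa_r)
\quad\text{and}\quad
(\kappa_0,\dots,\kappa_{j-2},e,\kappa_{j},\kappa_{j+1},\dots,\kappa_r)
$$
are circular minors, hence nonnegative. The relation above lets us replace $\kappa_{j-1}$ by $\kappa_j$ in the first one, so they are opposite. Thus they vanish, and $e$ lies in the span. Summing over $j$ gives the second assertion.

For the third one, put mass $x_j$ on the edge $g_jv_j$. Each $p_i$ receives at most $2r$, and we supply the rest by an edge from a neighboring ground.
\end{proof}

\emph{The star} with parameters $c,c'>0$ and $\ell\ge0$ occupies consecutive points $t,a,g,b,t'$, where $g$ is a ground. Its \emph{ends} are $t$ and $t'$. It prescribes the couplings of the network in which one interior vertex is joined to $t,a,b,t'$ by edges of conductances $c,1,1,c'$. The nodes $a$ and $b$ are private, with $d_a=\ell$ and $d_b=\ell+1$.

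\begin{lemma}\label{l-star}
In any completion, the loads of the star on its ends are $(cz,c'z)$ for some $z\in[0,\ell]$. The star produces each such pair.
\end{lemma}

\begin{proof}
With $\sigma=c+c'+2$, we have $K_{at}=K_{bt}=c/\sigma$, $K_{at'}=K_{bt'}=c'/\sigma$, and $K_{ab}=1/\sigma$. By \eqref{eq-cross},
$$K_{at'}K_{gt}\le K_{at}K_{gt'},\qquad K_{gt'}K_{bt}\le K_{gt}K_{bt'},\qquad K_{ab}K_{gt}\le K_{ga}K_{bt}.$$
The first two inequalities give $(K_{gt},K_{gt'})=(cz,c'z)$ with $z\ge0$. The third gives $z\le K_{ga}=\ell$. Conversely, put mass $\sigma z$ on an edge from $g$ to the interior vertex, mass $\ell-z$ on $ga$, and mass $\ell+1-z>0$ on $gb$.
\end{proof}

\emph{The kite} is our only nonlinear piece. It comes in two versions,
$$(\alpha,\beta,\eps)=(6,7,1)\qquad\text{or}\qquad(\alpha,\beta,\eps)=(2,1,-1),$$
so that $\beta=\alpha+\eps$. It occupies consecutive points $l,g,i,g',k,j$, where $g$ and $g'$ are grounds. Its \emph{ends} are $l$ and $j$, and no other piece will contain both of them. The nodes $i$ and $k$ are private. We prescribe
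$$
K_{li}=K_{ik}=K_{ij}=1,\quad K_{lj}=1/\alpha,\quad K_{kj}=1/\beta,\quad K_{lk}=0,\qquad d_i=\alpha,\quad d_k=1.
$$
Write the loads $\xi$ on $l$ and $\eta$ on $j$ in the form
\begin{equation}\label{eq-kite}
\xi=\frac{\beta-3\eps s}{\alpha},\qquad \eta=1-\frac{\eps(3-s')}{3\alpha}.
\end{equation}

\begin{lemma}\label{l-kite}
In any completion with $s\ge1/2$, we have $\eps(1-ss')\ge0$. The kite produces the loads \eqref{eq-kite} whenever $s,s'\in[1/2,2]$ and $ss'=1$.
\end{lemma}

\begin{proof}
Put $\kappa=s'/3$. Substituting \eqref{eq-kite}, we get
\begin{equation}\label{eq-ident}
\alpha(1-\eta)=\eps(1-\kappa),\qquad \eps(1-\xi)=\frac{3s-1}{\alpha},\qquad \xi-\eta+(1-\xi)(1-\kappa)=\frac{\eps(1-ss')}{\alpha}.
\end{equation}

Take a completion. Since $K_{lk}=0$, by \eqref{eq-support} we have $K_{gk}=K_{g'l}=0$. So $K_{gl}=\xi$ and $K_{g'k}=1$. Put $X=K_{gj}$ and $Y=K_{g'j}$, so that $X+Y=\eta$. By \eqref{eq-cross}, $\alpha X\le K_{gi}$ and $\beta Y\le K_{g'i}$. Adding these, we get $\alpha\eta+\eps Y\le d_i=\alpha$, that is, $\eps Y\le\eps(1-\kappa)$. Since $\eps(1-\xi)>0$, this gives $(1-\xi)Y\le(1-\xi)(1-\kappa)$. Now the circular minor with rows $g,i,g'$ and columns $l,j,k$ yields
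$$
0\le\det\begin{pmatrix}\xi&X&0\\1&1&1\\0&Y&1\end{pmatrix}
=\xi-\eta+(1-\xi)Y\le\xi-\eta+(1-\xi)(1-\kappa)=\frac{\eps(1-ss')}{\alpha}.
$$

Conversely, let $s,s'\in[1/2,2]$ and $ss'=1$. Then $0<\kappa<1$ and $\xi>0$. Put $X=\kappa\xi$ and $Y=1-\kappa$. By \eqref{eq-ident}, $X+Y=\eta$ and $\alpha X+\beta Y=\alpha$. Join an interior vertex to $l,i,j$ by edges with conductances proportional to $(1/\kappa,\alpha,1)$. Scale them so that the resulting coupling of $l$ and $i$ is $1$; then this vertex gives the coupling $1/\alpha$ to $l,j$ and $\kappa$ to $i,j$. Likewise, join a second interior vertex to $k,i,j$ with conductances proportional to $(1/(1-\kappa),\beta,1)$, giving the couplings $1$ to $k,i$, \ $1/\beta$ to $k,j$, and $1-\kappa$ to $i,j$. This network has the prescribed couplings; see Fig.~\ref{fig-pieces}. Join $g$ to the first vertex with the mass that is distributed as $(\xi,\alpha X,X)$ among $l,i,j$. Join $g'$ to the second vertex with the mass that is distributed as $(1,\beta Y,Y)$ among $k,i,j$. The totals at $l,i,k,j$ are $\xi,\alpha,1,\eta$, as required.
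\end{proof}

Next we combine stars and kites. A \emph{link} is a sequence of them, each beginning at the node where the previous one ends, with $d_v$ prescribed at these common nodes. We fix a constant, the \emph{offset}, at each of the two ends of a link. The \emph{signal} at an end is the load minus the offset. Whenever two links have a common end $v$, we set $d_v$ equal to the sum of their offsets there. So if no other piece contains $v$, then the two signals at $v$ are opposite.

\begin{lemma}\label{l-links}
Let $\lambda,\lambda'\ne0$. There are links of the following two types, each beginning and ending with a star and having at most five pieces.
\begin{enumerate}
\item[(L)] Given $s^-\le s^+$: in any completion the signals are $(\lambda s,\lambda's)$ with $s\in[s^-,s^+]$, and each such pair is produced.
\item[(K)] Given $\eps=\pm1$: in any completion the signals are $(\lambda s,\lambda's')$ with $s,s'\in[1/2,2]$ and $\eps(1-ss')\ge0$, and each such pair with $ss'=1$ is produced.
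\end{enumerate}
\end{lemma}

\begin{proof}
(L) If $\lambda\lambda'>0$, take the star with $c=|\lambda|$, $c'=|\lambda'|$, and $\ell=s^+-s^-$. For positive $\lambda$, put $z=s-s^-$ in Lemma~\ref{l-star}, so that the offsets are $(-\lambda s^-,-\lambda's^-)$. For negative $\lambda$, put $z=s^+-s$, so that the offsets are $(-\lambda s^+,-\lambda's^+)$. If $\lambda\lambda'<0$, concatenate the links just constructed for the coefficients $(\lambda,\lambda)$ and $(-\lambda,\lambda')$.

(K) Take the constant terms in \eqref{eq-kite} as the offsets of the kite. Its signals are $(\lambda_0s,\lambda_0's')$, where $\lambda_0=-3\eps/\alpha$ and $\lambda_0'=\eps/(3\alpha)$. Attach (L)-links with the interval $[1/2,2]$ and the coefficients $(\lambda,-\lambda_0)$ on the left and $(-\lambda'_0,\lambda')$ on the right. Apply Lemma~\ref{l-kite}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-system}]
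\emph{Construction.} Replace each equation $x_jx_k=1$ by the two constraints $\eps(1-x_jx_k)\ge0$, $\eps=\pm1$. Each constraint now concerns two linear forms $f,f'$: we take $f'=f$ for a linear constraint, and $f=x_j$, $f'=x_k$ for a nonlinear one.

Take the grid with $r$ rows and with $2(r+1)$ consecutive columns for each constraint. Split the nodes $q_t$ of one constraint into a left and a right \emph{window} of $r+1$ nodes each. Number the nodes of the left window $1,\dots,r+1$ from left to right, and choose nonzero numbers $\lambda_t$ such that
$$\lambda_1y_1(x)+\dots+\lambda_{r+1}y_{r+1}(x)=f(x)\qquad\text{for all }x.$$
This is possible by Lemma~\ref{l-grid}. Indeed, the solutions form a line $\lambda^0+\tau\nu$, where $\nu$ has no zero coordinates, so one of $\tau=0,\dots,r+1$ works. For $t\le r$, insert between the nodes $t$ and $t+1$ an (L)-link with the coefficients $(-1/\lambda_t,1/\lambda_{t+1})$ and the interval $[-B,B]$, where $B=2r\sum_t|\lambda_t|$. Treat the right window in the mirror-symmetric way, with the form $f'$ and numbers $\lambda'_t$.

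Between the two windows insert the \emph{middle link} with the coefficients $(-1/\lambda_{r+1},-1/\lambda'_{r+1})$. It is an (L)-link with the interval $[s^-,s^+]$ for a linear constraint, and a (K)-link with the given $\eps$ for a nonlinear one. Between the windows of consecutive constraints insert an (L)-link with the coefficients $(1,1)$ and the interval $[0,0]$; its signals vanish. Let $d_{q_t}$ be the sum of the offsets of the one or two links ending at $q_t$.

This defines $Z$ and the cyclic order of the nodes and grounds. The longest runs of consecutive nodes have length $3$. They are $(b,v,a)$ at a common end $v$ of two stars, $(k,j,a)$ after a kite, and $(p_0,q_1,a)$ and $(b,q_n,p_r)$ at the two sides of the grid. So all superports have size at most $4$.

\emph{From a completion to a solution.} By Lemma~\ref{l-grid}, the loads of the grid are $y(x)$ for a unique $x$. By \eqref{eq-sum}, the load $y_t(x)$ and the signals at $q_t$ add up to zero. In a left window, let $s_t$ be the value of $s$ for the link that starts at node $t$, and let $s_0=0$. Then
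\begin{equation}\label{eq-acc}
y_t(x)+s_{t-1}/\lambda_t-s_t/\lambda_t=0\qquad(t=1,\dots,r+1).
\end{equation}
Hence $s_{r+1}=\sum_t\lambda_ty_t(x)=f(x)$. The same holds for the right window. So the signals of the middle link are $(-f(x)/\lambda_{r+1},-f'(x)/\lambda'_{r+1})$, and Lemma~\ref{l-links} shows that $x$ satisfies the constraint.

\emph{From a solution to a completion.} Let $x$ be a solution, and define $s_t$ by \eqref{eq-acc}. Since $0\le y_t(x)\le2r$, we have $|s_t|\le B$. So every link produces the signals required by \eqref{eq-acc}, and the grid produces $y(x)$. Draw each star and kite between its arc of the circle and the chord joining its ends, and draw the grid in the remaining part of the disc. The pieces meet only at nodes. Therefore their couplings add up, and a mass is distributed in the union exactly as in its own piece. Each node $v$ receives $d_v$ in total, and Lemma~\ref{l-masses} gives a completion of $Z$.

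\emph{Assertions \textup{(a)} and \textup{(b)}.} The construction of $Z$ uses only linear algebra of polynomial size over the field generated by the coefficients. For a rational system, the vector $x$ above is a linear function of the response of the completion with rational coefficients. All conductances and masses in Lemmas~\ref{l-grid}--\ref{l-kite} are rational if $x$ is. This proves (a). The right side $b$ of a linear equation enters only the offsets of the stars in its middle link, because these stars have $\ell=0$. The offsets are linear in $b$, and the one at the left end is $b/\lambda_{r+1}$. This proves (b).
\end{proof}

It remains to write polynomial equations as systems, which we do in the manner of \cite{AAM}.

\begin{lemma}\label{l-poly}
For each real polynomial $\Phi(u_1,\dots,u_n)$, there is a system whose solutions are in bijection with the zeros of $\Phi$ in $[-1,1]^n$, with $x_j=1+u_j/2$ for $j\le n$. All variables are rational functions of $u$ with rational coefficients. If $\Phi$ has rational coefficients, then so does the system.
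\end{lemma}

\begin{proof}
Represent a number $v\in[-1,1]$ by the variable $1+v/2\in[1/2,3/2]$. Compute the monomials of $\Phi$ by successive multiplications; then $\Phi=0$ is a linear equation. We have $vv'=4(s_+^2-s_-^2)$, where $s_\pm=(v\pm v')/4\in[-1/2,1/2]$. To square such a number $s$, introduce the variables $1+s$ and $1-s$, their inverses, the mean of these inverses, which is $1/(1-s^2)$, and its inverse $1-s^2$. All of them lie in $[1/2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We use Lemma~\ref{l-completion} and Proposition~\ref{p-system} throughout. For rational systems we pass from $Z$ to $L=T^{-1}Z^{-1}(T^T)^{-1}$. If $Z$ is singular, then it has no completion, and we take $L=0$ instead.

(1) After rescaling, $S\subset[-1,1]^q$. A closed semialgebraic set is a finite union of sets of the form $\{w: f_{kl}(w)\ge0\text{ for all }l\}$ with polynomials $f_{kl}$ \cite[Theorem~2.7.2]{BCR}. Scale them so that $|f_{kl}|\le1$ on the cube. Then $S$ is the projection of the zero set of $\Phi(u,z)=\prod_k\sum_l(f_{kl}(u)-z_{kl}^2)^2$ in the cube of all variables. Apply Lemma~\ref{l-poly} and add the equations $x_j=1+w_j/2$ for $j\le q$. The resulting system has a solution if and only if $w\in S$. Apply Proposition~\ref{p-system}(b).

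(2) It is $\exists\R$-complete to decide whether a set of equations of the forms $x=1$, $x+y=z$, and $xy=1$ has a solution with all variables in $[1/2,2]$ \cite{AAM}. These are systems in our sense, which proves the hardness. Conversely, if there is a network with a given response, then by Theorem~\ref{th-classical}(1) there is one with at most $m(m-1)/2$ edges. We can guess its graph and the drawing nondeterministically. The existence of conductances and of $m-p$ states with the required voltages and currents is then a polynomial system of polynomial size. So the problem lies in $\exists\R$.

(3) Unit and rational conductances give the same responses. Every rational number has the form $u/(2v^2-1)$ with rational $u,v\in[-1,1]$, because the denominator can be arbitrarily small. This denominator never vanishes for rational $v$. Substitute such expressions for the variables of a given polynomial and clear the denominators. The resulting polynomial has a rational zero in the cube if and only if the original one has a rational zero. Apply Lemma~\ref{l-poly} and Proposition~\ref{p-system}(a).

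(4) Choose $\Phi\in\Q[u]$ whose only zero in $[-1,1]$ is $a\theta+b$ for some rational $a\ne0$ and $b$. Apply Lemma~\ref{l-poly} and Proposition~\ref{p-system}(a).
\end{proof}

\section{Open problems}\label{sec-open}

The number of superports in our construction grows with the system. The case of a single superport is classical.

\begin{problem}[Few superports]
Is the planar inverse problem still hard for a bounded number of superports, for instance two?
\end{problem}

Theorem~\ref{th-moves} covers only small superports, and Theorem~\ref{th-nonlocal} shows that any extension of it needs transformations of unbounded order.

\begin{problem}[Transformations]
Find an explicit sufficient family of transformations for planar networks with superports of arbitrary size.
\end{problem}

In a disc, the inverse problem is decidable because every network is equivalent to one of bounded size. We do not know such a bound for other domains, even for the ordinary response; cf.~\cite{LP}.

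\begin{problem}[Multiply connected domains]
Is every network in an annulus with $m$ boundary vertices equivalent to a network in the annulus whose size is bounded in terms of $m$?
\end{problem}

\end{document}
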